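\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Vb}{\overline V}

\begin{document}

\title[Compact spectral curves]{Compact Spectral Curves for Semisimple Frobenius Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

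\begin{abstract}
We determine which semisimple conformal Frobenius manifolds are realized by Eynard--Orantin topological recursion on a compact spectral curve. Such a curve exists if and only if the grading operator is diagonalizable with spectrum in $[-\frac12,\frac12]$ and the symmetrized Stokes matrix is a Gram matrix of roots of type $A$. The Frobenius manifold is then locally a Hurwitz space. Without assuming conformality, we prove a Torelli theorem for compact spectral curves and find algebraic relations satisfied by their $R$-matrices. As a consequence, no smooth projective variety of dimension at least two has a compact spectral curve, even if the bidifferential is allowed additional poles. For generic parameters, neither does a toric Calabi--Yau variety of dimension at least four.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The higher-genus part of a semisimple cohomological field theory (CohFT) is controlled by one matrix-valued power series. Givental's formula and Teleman's classification express all ancestor correlators through this $R$-matrix, and in the conformal case the $R$-matrix is fixed by the Frobenius manifold \cite{Du96,Gi,Te}. Topological recursion \cite{EO07} starts instead from a spectral curve $(\Sigma,x,y,B)$. Dunin-Barkowski, Orantin, Shadrin and Spitz (DOSS) proved that the two procedures agree when the expansions of $y$ and $B$ at the zeros of $dx$ match the $R$-matrix \cite{DOSS}; see also \cite{Ey,Mi14}. Locally, therefore, a spectral curve always exists.

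A compact spectral curve says much more. It packs the infinitely many coefficients of $R$ into an algebraic object with finitely many moduli, and it turns the recursion into a statement of mirror symmetry. Compact curves are known for the projective line \cite{NS,DOSS}, for its equivariant theory \cite{FLZ17}, and for toric Calabi--Yau threefolds, where their existence is part of the remodeling theorem \cite{BKMP,EO15,FLZ20}. Dunin-Barkowski, Norbury, Orantin, Popolitov and Shadrin (DNOPS) showed that Dubrovin's Frobenius structures on Hurwitz spaces are also realized in this way \cite{DNOPS18}; see \cite{Sh,Mi17} for closely related work.

The inverse problem asks which theories have a compact spectral curve, and whether the curve is unique. The existence question is discussed in \cite[Section~7]{ABO}. DNOPS gave sufficient conditions, which include the compactness of Dubrovin's superpotential curve \cite{DNOPS19}. Xiong and Zhou recently realized every semisimple conformal Frobenius manifold on a connected open surface, with explicit formulas for $\PP^n$ \cite{XZ}. They suggested that compact curves are too restrictive for general targets, but left the question open even for $\PP^2$.

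In this article we solve the existence problem for conformal theories and the uniqueness problem in general. We also give an obstruction that applies to non-conformal theories.

\medskip
\noindent\textit{Main results of this article.}
By a \emph{compact spectral curve} we mean a compact Riemann surface $\Sigma$, a meromorphic one-form $dx$ whose zeros $a_1,\ldots,a_N$ are simple, germs of a function $y$ at these zeros, and a symmetric bidifferential $B$ whose only pole is the normalized double pole on the diagonal. The form $dx$ may have residues and periods, and the periods of $B$ are arbitrary. The curve \emph{realizes} a semisimple point if its recursion differentials are given by the DOSS formula \eqref{eq:ancestor} in terms of the ancestor correlators at that point. No relation between $x$ and the canonical values $u_i$ is assumed.

Let $\theta$ be the grading operator of an $N$-dimensional conformal Frobenius manifold of charge $d$, and let $C=S+S^T$ be its symmetrized Stokes matrix. We say that $C$ is \emph{of type $A$} if
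\begin{equation}\label{eq:typeA}
 C_{ij}=\alpha_i\cdot\alpha_j,\qquad
 \alpha_i=\varepsilon_{p_i}-\varepsilon_{q_i},\qquad p_i\ne q_i,
\end{equation}
where $\varepsilon_1,\ldots,\varepsilon_m$ is an orthonormal basis of some $\RR^m$. The roots $\alpha_i$ may be linearly dependent or repeated.

\begin{theorem}\label{thm:classification}
A tame semisimple point $v$ of a conformal Frobenius manifold with flat unit is realized by a compact spectral curve if and only if
\begin{enumerate}[\rm(i)]
\item $\theta$ is diagonalizable with eigenvalues in $[-\frac12,\frac12]$, and
\item $C$ is of type $A$.
\end{enumerate}
On any such curve, $dx$ is the differential of a meromorphic function with $x(a_i)=u_i$. If $d\ne-1$, then $dy$ can be chosen meromorphic on $\Sigma$. The coverings $x:\Sigma\to\PP^1$ attached to nearby points identify a neighbourhood of $v$ with an open subset of a Hurwitz space, on which the flat metric is
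\begin{equation}\label{eq:hurwitz-metric}
 \eta=\sum_{i=1}^N\Bigl(\operatorname*{Res}_{a_i}\frac{(dy)^2}{dx}\Bigr)du_i^2 .
\end{equation}
\end{theorem}

The passage from a Hurwitz space to a Frobenius manifold and to the recursion is the subject of \cite{Du96,Sh,DNOPS18,Mi17}. Theorem~\ref{thm:classification} shows that there are no other conformal examples, and it recognizes the Hurwitz examples from their monodromy data.

Every compact spectral curve has an $R$-matrix, given by \eqref{eq:RfromB} below. The next result is a Torelli theorem. It needs no Euler field, so it also applies to the mirror curves of toric Calabi--Yau threefolds.

\begin{theorem}\label{thm:torelli}
If two connected compact spectral curves have the same $R$-matrix, there is an isomorphism between them that preserves $dx$ and the points $a_i$. If $dx$ has a pole, it also preserves $B$.
\end{theorem}

One may try to escape Theorem~\ref{thm:classification} by allowing $B$ to have further poles, as kernels of Prym type do, and by taking residues at only some of the zeros of $dx$. We call such data a \emph{generalized compact spectral curve}. Its existence is governed by the reflection group $\Gamma$ defined by $C$ on $\CC^N/\ker C$.

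\begin{theorem}\label{thm:generalized}
Let $v$ be a tame semisimple point of a conformal Frobenius manifold with flat unit.
\begin{enumerate}[\rm(a)]
\item Suppose that $v$ is realized by a generalized compact spectral curve, or that its $R$-matrix is a coefficientwise limit of $R$-matrices of compact spectral curves. Then every irreducible factor of $\Gamma$ is finite or has rank two.
\item Suppose that $\Gamma$ is finite and that $\theta$ has no eigenvalue in $\{\frac32,\frac52,\ldots\}$. Then $v$ is realized by a connected generalized compact spectral curve on which $x$ is meromorphic.
\end{enumerate}
\end{theorem}

For isolated hypersurface singularities this gives a complete answer. A compact spectral curve exists exactly for $A_N$, and a generalized one exactly for the simple and simple elliptic singularities; see Corollary~\ref{cor:singularities}. For Gromov--Witten theory we obtain the following, which summarizes Theorems~\ref{thm:projective} and~\ref{thm:toric}.

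\begin{theorem}\label{thm:targets}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $X$ be a smooth projective variety of dimension at least two with convergent quantum cohomology. No semisimple point is realized by a compact spectral curve, and no tame semisimple point is realized by a generalized one.
\item Let $X$ be a smooth semi-projective toric variety. Suppose that $\dim X\ge2$ and $\mathbb T$ is the big torus, or that $X$ is Calabi--Yau, $\dim X\ge4$ and $\mathbb T$ is the Calabi--Yau torus. For generic K\"ahler and equivariant parameters, the $\mathbb T$-equivariant theory of $X$ is not realized by a compact spectral curve.
\end{enumerate}
\end{theorem}

Part (a) answers the question left open in \cite{XZ}. The projective line and the toric Calabi--Yau threefolds show that all the dimension bounds are sharp.

All the proofs start from one identity: the Borel transform of a column of $R$ is the difference of the values of a meromorphic function at two points of $\Sigma$. Moving the two points along the flat structure $|dx|$ recovers the curve. Since $\Sigma\times\Sigma$ has dimension two, the Borel transform also satisfies an autonomous algebraic differential equation of order at most two, and this bounds its monodromy. The use of monodromy to rule out algebraic relations is in the spirit of Ziglin's work on first integrals \cite{Zi}. For existence we use the period bidifferential of Milanov \cite{Mi14}, in the closed form given in \cite{XZ}. For simple singularities, Milanov has already used the finiteness of $\Gamma$ to make the recursion global \cite{Mi15}.

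Section~\ref{sec:background} fixes the conventions. Section~\ref{sec:torelli} proves the Torelli theorem, and Section~\ref{sec:classification} proves the classification. Section~\ref{sec:ode} derives the differential equation and proves Theorem~\ref{thm:generalized}. Section~\ref{sec:applications} treats projective varieties, singularities and toric varieties.

\section{Background: periods and spectral curves}\label{sec:background}

This section collects the facts about periods and topological recursion that are used later. Our conventions are those of \cite{XZ}, except for the normalization of the pairing of periods.

\subsection{Semisimple conformal Frobenius manifolds}

Let $M$ be a conformal Frobenius manifold of dimension $N$ and charge $d$, with metric $\eta$, flat unit $e$ and Euler field $E$. Put
\[
 A=E\circ-,\qquad \theta=\nabla E-\Bigl(1-\frac d2\Bigr)\Id .
\]
Then $A$ is self-adjoint, $\theta$ is skew-adjoint, and $\theta e=\frac d2e$. At a semisimple point $v$ there is an orthonormal frame $f_1,\ldots,f_N$ of normalized idempotents, with $Af_i=u_if_i$. We write $h_i=\eta(e,f_i)$. The point is \emph{tame} if the $u_i$ are distinct. The equations
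\begin{equation}\label{eq:first}
 \nabla_\xi Y=z^{-1}\xi\circ Y,\qquad
 \partial_zY=(-z^{-2}A+z^{-1}\theta)Y
\end{equation}
have formal solutions $\sum_if_i\,R(z)^i{}_j\,e^{u_j/z}$, where $R(z)=\Id+R_1z+\cdots$ is the homogeneous $R$-matrix.

\subsection{Periods and the reflection group}\label{subsec:periods}

The second structure equations are
\begin{equation}\label{eq:second}
 (x-A)J'=\Bigl(\theta-\frac12\Bigr)J,\qquad
 \nabla_\xi J=-\xi\circ J',
\end{equation}
where a prime denotes $\partial_x$. Unless stated otherwise we fix $v$, and a \emph{period} is a local solution of the first equation. The pairing
\[
 (J\,|\,\tilde J)=4\,\eta\bigl(J,(x-A)\tilde J\bigr)
\]
of two solutions depends neither on $x$ nor on the point of $M$.

We use the following facts from \cite[Lecture~5]{Du99} and \cite[Sections~3.2, 3.6 and Appendix~A]{XZ}. At any semisimple point, the series
\begin{equation}\label{eq:Jj}
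 J_j=\sum_{k\ge0}\sum_{i=1}^N\frac{(-1)^k(R_k)^i{}_j}{(2k-1)!!}\,f_i\,s^{2k-1},
 \qquad x=u_j+\frac{s^2}2,
\end{equation}
converges and is a period with $(J_j|J_j)=2$. Every period is $O(|x-u_j|^{-1/2})$ near $u_j$. At a tame point, every period has the local form
\begin{equation}\label{eq:local}
 J=\tfrac12(J|J_j)\,J_j+(\text{holomorphic function of }x).
\end{equation}
The local monodromy at $u_j$ is then the reflection $J\mapsto J-(J|J_j)J_j$.

The point $x=\infty$ is a Fuchsian singularity. Recall that a Fuchsian system $x\partial_xF=(\Lambda+O(1/x))F$ has, in each sector at infinity, a basis of solutions
\begin{equation}\label{eq:fuchs}
 x^\mu(\log x)^r\bigl(w+o(1)\bigr),\qquad \Lambda w=\mu w,\quad w\ne0.
\end{equation}
Each Jordan block of $\Lambda$ with eigenvalue $\mu$ and size $b$ contributes the values $0\le r<b$.

Let $v$ be tame. Continue the $J_j$ to a base point along a distinguished system of paths, and set
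\[
 C_{ij}=(J_i|J_j).
\]
This matrix equals $S+S^T$ \cite[Lecture~5]{Du99}, but we only use its definition by periods. Let $V$ be the span of the $J_j$, let $V_0$ be the radical of the pairing on $V$, and put
\[
 \Vb=V/V_0\cong\CC^N/\ker C .
\]
We denote by $\Gamma\subset O(\Vb)$ the monodromy group, and by $\Delta\subset\Vb$ the union of the orbits of the $\pm J_j$. A $\Gamma$-invariant subspace either contains $J_j$ or is orthogonal to it. Hence the indecomposable blocks of $C$ split $\Vb$ into an orthogonal sum of pairwise non-isomorphic irreducible representations. These are the \emph{irreducible factors}, and the rank of a factor is its dimension.

By \eqref{eq:local}, an element of $V_0$ is entire, and hence is a polynomial in $x$. If it has degree $k$, its leading coefficient is an eigenvector of $\theta$ with eigenvalue $k+\frac12$. Consequently,
\begin{equation}\label{eq:V0}
 \operatorname{Spec}\theta\cap\{\tfrac32,\tfrac52,\ldots\}=\varnothing
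 \quad\Longrightarrow\quad V_0\text{ consists of constants.}
\end{equation}

The two structure equations are related by the classical Laplace transform \cite{BJL,Du99}. We recall the argument, which does not need tameness.

\begin{lemma}\label{lem:laplace}
Let $v$ be semisimple, and choose $\vartheta$ so that the rays $u_j+e^{\ii\vartheta}\RR_{>0}$ contain no canonical value. For $z\in-e^{\ii\vartheta}\RR_{>0}$, the integrals $I_j(z)=\int_{u_j}^\infty e^{x/z}J_j\,dx$ along these rays form a basis of solutions of
\begin{equation}\label{eq:I}
 z\partial_zI=\Bigl(\theta+\frac12-\frac Az\Bigr)I .
\end{equation}
\end{lemma}

\begin{proof}
The integrals converge by \eqref{eq:fuchs}. The vector $(x-A)J_j$ vanishes at $u_j$ and has derivative $(\theta+\frac12)J_j$, so integration by parts gives \eqref{eq:I}. As $z\to0$, we have $I_j=c\,|z|^{1/2}e^{u_j/z}(f_j+o(1))$ with $c\ne0$. Thus the $I_j$ are independent.
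\end{proof}

Finally, for two periods we put
\begin{equation}\label{eq:K}
 \mathcal K(J,\tilde J)=\eta\Bigl(J(x_1),\Bigl[(x_1-x_2)\theta+\frac{x_1+x_2}2-A\Bigr]\tilde J(x_2)\Bigr).
\end{equation}
This is symmetric under $(J,x_1)\leftrightarrow(\tilde J,x_2)$. By \eqref{eq:second}, its $x_2$-derivative vanishes at $x_2=x_1$, so that
\begin{equation}\label{eq:Kdiag}
 \mathcal K(J,\tilde J)=\tfrac14(J|\tilde J)+O\bigl((x_1-x_2)^2\bigr).
\end{equation}

\subsection{Spectral curves and the DOSS correspondence}

\begin{definition}
A \emph{generalized compact spectral curve} consists of the following data.
\begin{enumerate}[\rm(1)]
\item A compact Riemann surface $\Sigma$, possibly disconnected, and a meromorphic one-form $dx$ on it.
\item Distinct simple zeros $a_1,\ldots,a_N$ of $dx$, at least one on each component, with local coordinates $s_i$ such that $dx=s_i\,ds_i$.
\item Holomorphic germs $y=\sum_ky^i_ks_i^k$ at the $a_i$, with $y_1^i\ne0$.
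\item A symmetric meromorphic bidifferential $B$ on $\Sigma\times\Sigma$ which near each $(a_i,a_j)$ has the form
\begin{equation}\label{eq:Bexp}
 B=\Bigl(\frac{\delta_{ij}}{(s-t)^2}+\sum_{k,l\ge0}B^{ij}_{kl}s^kt^l\Bigr)ds\,dt,
 \qquad s=s_i,\quad t=s_j .
\end{equation}
\end{enumerate}
It is a \emph{compact spectral curve} if the $a_i$ are all the zeros of $dx$ and the only pole of $B$ is the normalized double pole on the diagonal.
\end{definition}

Write $\sigma_i$ for the local involution $s_i\mapsto-s_i$, and let $\omega_{g,n}$ be the recursion differentials, with residues taken at the $a_i$. Define one-forms
\[
 \Xi^i_k(p)=(2k-1)!!\,[s_i^{2k}]\frac{B(s_i,p)}{ds_i}.
\]
Consider a semisimple CohFT with flat unit and Givental data $(R,h)$. The curve \emph{realizes} it if, for $n\ge1$ and $2g-2+n>0$,
\begin{equation}\label{eq:ancestor}
 \omega_{g,n}=\sum_{i_\bullet,k_\bullet}
 \Bigl\langle\prod_{r=1}^n\bar\tau_{k_r}(f_{i_r})\Bigr\rangle_{g,n}\prod_{r=1}^nW^{i_r}_{k_r}(p_r),
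 \qquad \sum_kW_kz^k=R(z)\sum_k\Xi_kz^k .
\end{equation}
The DOSS correspondence, in the form of \cite[Theorem~2.2]{XZ}, states that \eqref{eq:ancestor} follows from the identities
\begin{align}
 \sum_{k,l}(2k-1)!!(2l-1)!!\,B^{ij}_{2k,2l}z^kw^l
 &=\Bigl[\frac{\Id-R(-z)^TR(-w)}{z+w}\Bigr]_{ij},\label{eq:DOSSB}\\
 \sum_k(2k+1)!!\,y^i_{2k+1}z^k&=\bigl(R(z)^{-1}h\bigr)_i .\label{eq:DOSSy}
\end{align}
Our non-existence results need the converse.

\begin{lemma}
Formula \eqref{eq:ancestor} implies \eqref{eq:DOSSB} and \eqref{eq:DOSSy}.
\end{lemma}

\begin{proof}
By \cite{Ey,DOSS}, the two sides of \eqref{eq:ancestor} are given by the same sum over graphs, with the linearly independent forms $\Xi^i_k$ on the leaves. The weights are the coefficients of the left-hand sides of \eqref{eq:DOSSB}--\eqref{eq:DOSSy} in one case, and of the right-hand sides in the other. The case $(g,n)=(0,3)$ gives $y_1^i=h_i$.

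Give the edge weight at $z^kw^l$ degree $k+l+1$, and the dilaton weight at $z^k$ degree $k$. A genus-zero graph with leaves $\Xi_{k_1},\ldots,\Xi_{k_n}$ then has degree $n-3-\sum k_r$. Suppose that the two sets of weights first differ in degree $b\ge1$. Comparing genus-zero terms of degree $b$ gives a nontrivial relation
\[
 \sum_i\beta^i\,p^i_{b+1}+\sum_{i,j}\sum_{k+l=b-1}\beta^{ij}_{kl}\,p^i_kp^j_l=0,
 \qquad \beta^{ij}_{kl}=\beta^{ji}_{lk}.
\]
Here $p^i_k=\partial_kF_0(\mathbf t^i)$, where $F_0$ is the genus-zero potential of a point and $\mathbf t^1,\ldots,\mathbf t^N$ are independent sets of variables. Now $\partial_k\partial_lF_0=U^{k+l+1}/(k!\,l!\,(k+l+1))$ with $U=\partial_0^2F_0$, and Hilbert matrices are invertible. So the $p^i_k$ are algebraically independent, a contradiction.
\end{proof}

Setting $z=0$ in \eqref{eq:DOSSB} gives
\begin{equation}\label{eq:RfromB}
 (R_{k+1})^i{}_j=(-1)^k(2k-1)!!\,B^{ij}_{0,2k}.
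\end{equation}
For an arbitrary curve we take this as the definition of its $R$-matrix, and we define $J_j$ by \eqref{eq:Jj}, with $f_i$ the standard basis of $\CC^N$. Consider the meromorphic vector function
\[
 \varphi=\sum_i\varphi^if_i,\qquad \varphi^i=-\frac{\Xi^i_0}{dx}.
\]
Near $a_j$ we have $\varphi^i=-\delta_{ij}s_j^{-3}-\sum_lB^{ij}_{0l}s_j^{l-1}$. Comparison with \eqref{eq:Jj} and \eqref{eq:RfromB} gives the identity on which the paper rests:
\begin{equation}\label{eq:basic}
 J_j'=\tfrac12\bigl(\varphi(p)-\varphi(\sigma_jp)\bigr)\qquad\text{for $p$ near $a_j$.}
\end{equation}

\section{The Torelli theorem}\label{sec:torelli}

In this section $\Sigma$ is a compact spectral curve. We first describe the analytic continuation of \eqref{eq:basic}, and then recover the curve from its singularities.

\subsection{Lifting paths}\label{subsec:lifting}

Let $\Sigma^\times$ be the complement of the zeros and poles of $dx$. By a path we mean a polygonal path $\lambda:[0,1]\to\CC$ with $\lambda(0)=0$. Its lift from $p\in\Sigma^\times$ is the path $\gamma$ with $\gamma(0)=p$ and $\int_{\gamma|[0,\tau]}dx=\lambda(\tau)$. The poles of $dx$ are at infinite distance for the metric $|dx|$. The lift therefore exists, and is unique, until it meets a zero of $dx$.

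We call $\lambda$ \emph{admissible} for $p$ if its lift meets no zero for $\tau<1$. The integrals of $dx$ from $p$ to the zeros form a countable set. Hence an arbitrarily small perturbation with fixed endpoints makes a path admissible for any finite set of points, on one curve or on several.

Let $\lambda$ be admissible for $p$, and fix a branch of $s=\sqrt{2(\lambda-\lambda(1))}$ on its last segment. Define $\nu(p)\in\CC^N$ by
\[
 \nu(p)=\begin{cases}\pm f_i&\text{if the lift ends at $a_i$ and $s_i=\pm s$ near its end,}\\
 0&\text{if the lift ends in $\Sigma^\times$.}\end{cases}
\]
This vector is unchanged by small perturbations of $\lambda$ with fixed endpoints. Since lifts are also unique backwards,
\begin{equation}\label{eq:distinct}
 \nu(p)=\nu(q)\ne0\quad\Longrightarrow\quad p=q .
\end{equation}

Let $g_p$ be the germ of $\varphi$ at $p$, written in the coordinate $\int_pdx$. The only poles of $\varphi$ are the $a_i$. So $g_p$ continues analytically along every admissible path, and at the end of the path
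\begin{equation}\label{eq:hit}
 g_p=-\nu(p)\,s^{-3}+O(s^{-1}).
\end{equation}
In particular, a linear relation between germs $g_p$ implies the same relation between the vectors $\nu(p)$.

\subsection{Recovering the curve}

Let $\Sigma$ and $\tilde\Sigma$ be connected compact spectral curves with the same $R$-matrix. We say that $p\in\Sigma^\times$ and $\tilde p\in\tilde\Sigma^\times$ are \emph{matched} if $\nu(p)=\nu(\tilde p)$ for all paths admissible for both. By perturbation, it suffices to test paths that are also admissible for finitely many other given points. Note that changing the signs of all the coordinates $\tilde s_i$ preserves the $R$-matrix, and changes the signs of $g$ and $\nu$ on $\tilde\Sigma$.

\begin{lemma}\label{lem:matched}
After this change of signs if necessary, there is a matched pair.
\end{lemma}

\begin{proof}
Take $p$ near $a_1$ and $\tilde p$ near $\tilde a_1$ with the same coordinate, and let $q=\sigma_1p$ and $\tilde q=\tilde\sigma_1\tilde p$. By \eqref{eq:basic},
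\begin{equation}\label{eq:pair}
 g_p-g_q=g_{\tilde p}-g_{\tilde q}.
\end{equation}
Thus $\nu(p)-\nu(q)=\nu(\tilde p)-\nu(\tilde q)$ for every path admissible for the four points.

Suppose first that $\nu(q)=-\nu(p)$ for every such path. Then $\nu(\tilde p)-\nu(\tilde q)=2\nu(p)$. If $\nu(p)\neq0$, this forces $\nu(\tilde p)=\nu(p)$. If $\nu(p)=0$, then $\nu(\tilde p)=0$ by \eqref{eq:distinct}. Hence $p$ and $\tilde p$ are matched.

Otherwise there is a path with $\nu(q)\ne-\nu(p)$. Exchanging $(p,\tilde p)$ with $(q,\tilde q)$ if necessary, we have $\nu(p)=\pm f_i$ for some $i$, and then $\nu_i(q)=0$ by \eqref{eq:distinct}. Exactly one of $\nu_i(\tilde p)$ and $\nu_i(\tilde q)$ is nonzero. If it is the second, we change the signs on $\tilde\Sigma$ and exchange $\tilde p$ with $\tilde q$, which preserves \eqref{eq:pair}. So we may assume that $\nu(\tilde p)=\nu(p)$ and $\nu_i(\tilde q)=0$.

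Move the four points along the path until just before its end. Relation \eqref{eq:pair} persists by analytic continuation. Now $p$ and $\tilde p$ are close to $a_i$ and $\tilde a_i$ and have the same coordinate, while $q$ and $\tilde q$ are not close to these zeros. Put $r=\sigma_ip$ and $\tilde r=\tilde\sigma_i\tilde p$. The points $p,q,r$ are distinct, so are $\tilde p,\tilde q,\tilde r$, and \eqref{eq:basic} gives
\[
 g_p-g_{\tilde p}=g_q-g_{\tilde q}=g_r-g_{\tilde r}.
\]
For any path admissible for the six points, we obtain a common value
\[
 c=\nu(p)-\nu(\tilde p)=\nu(q)-\nu(\tilde q)=\nu(r)-\nu(\tilde r).
\]
If a component $c_k$ is positive, each of the three pairs must have $\nu=f_k$ on $\Sigma$ or $\nu=-f_k$ on $\tilde\Sigma$. By \eqref{eq:distinct}, this can happen for at most two pairs. The case $c_k<0$ is the same. Hence $c=0$, and $p$ and $\tilde p$ are matched.
\end{proof}

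\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Let $p$ and $\tilde p$ be matched. If the lift of a path from $p$ stays in $\Sigma^\times$, then its lift from $\tilde p$ stays in $\tilde\Sigma^\times$. Indeed, otherwise we could stop at the first zero met and obtain $\nu(p)=0\ne\nu(\tilde p)$. The endpoints of the two lifts are again matched. Since $\Sigma^\times$ is connected, each of its points has a partner. The partner is unique: apply \eqref{eq:distinct} to a path leading to a zero.

By symmetry, matching is a bijection $\Sigma^\times\to\tilde\Sigma^\times$. It is the identity in the coordinates $\int dx$, so it is biholomorphic and preserves $dx$. It extends to the compact surfaces, and it preserves $a_i$ and $s_i$ by the definition of $\nu$.

Identify the two surfaces, and suppose that $dx$ has a pole. A holomorphic one-form $\omega$ vanishing at all the $a_i$ is then zero, because $\omega/dx$ is a holomorphic function with a zero. The bidifferential $B-\tilde B$ is holomorphic, and by \eqref{eq:RfromB} it vanishes at every $(a_i,a_j)$. Applying the preceding remark in each variable gives $B=\tilde B$.
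\end{proof}

\section{Classification in the conformal case}\label{sec:classification}

We now compare the continuation of \eqref{eq:basic} on the curve with its continuation as a period. This gives the necessary conditions of Theorem~\ref{thm:classification}. We then construct a curve from a finite orbit of $\Gamma$ and assemble the proof.

\subsection{Necessary conditions}

In this subsection $v$ is a semisimple point, not necessarily tame, which is realized by a compact spectral curve.

\begin{proposition}\label{prop:exact}
The form $dx$ is the differential of a meromorphic function on $\Sigma$ with $x(a_i)=u_i$ for all $i$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a path from $a_j$ to $a_i$ with interior in $\Sigma^\times$. We claim that the number $x_*=u_j+\int_\gamma dx$ equals $u_i$. Take a point $p$ of $\gamma$ near $a_j$. After a perturbation, the rest of $\gamma$ is the lift of a path admissible for both $p$ and $\sigma_jp$, along which $u_j+\int dx$ meets no canonical value before the end.

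We have $\nu(p)=\pm f_i$, so $\nu_i(p)\neq\nu_i(\sigma_jp)$ by \eqref{eq:distinct}. By \eqref{eq:basic} and \eqref{eq:hit}, the continuation of $\eta(f_i,J_j')$ grows exactly like $|x-x_*|^{-3/2}$. On the other hand, \eqref{eq:second} gives
\[
 (x-u_i)\,\eta(f_i,J_j')=\eta\bigl(f_i,(\theta-\tfrac12)J_j\bigr)=O\bigl(|x-x_*|^{-1/2}\bigr).
\]
Hence $x_*=u_i$. The case $i=j$ shows that all periods and residues of $dx$ vanish, and the general case gives the critical values.
\end{proof}

\begin{proposition}\label{prop:spectrum}
The operator $\theta$ is diagonalizable, and its eigenvalues are rational numbers in $[-\frac12,\frac12]$. In particular, $-1\le d\le1$.
\end{proposition}

\begin{proof}
The form $\varphi\,dx$ is holomorphic at the poles of $x$. Let $\ell$ be a common multiple of the orders of these poles. By \eqref{eq:basic}, the continuation of $J_j$ along the ray of Lemma~\ref{lem:laplace} is a convergent power series in $x^{-1/\ell}$ for large $x$. Therefore each $I_j$, and hence every solution of \eqref{eq:I}, has an expansion
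\[
 I(z)=\sum_{k=1}^{\ell}c_k\,|z|^{k/\ell}+O(\log|z|)
\]
as $z\to\infty$ along $-e^{\ii\vartheta}\RR_{>0}$.

Compare this with the solutions \eqref{eq:fuchs} for $\Lambda=\theta+\frac12$. Every eigenvalue $\mu$ of $\theta$ with $\operatorname{Re}\mu>-\frac12$ must have the form $k/\ell-\frac12$ with $1\le k\le\ell$, and its Jordan blocks must have size one. Since $\theta$ is skew-adjoint, its Jordan blocks at $\mu$ and $-\mu$ have the same sizes. This covers the remaining eigenvalues.
\end{proof}

\begin{proposition}\label{prop:gram}
If $v$ is tame, then $C$ is of type $A$.
\end{proposition}

\begin{proof}
Number the sheets of $x$ over the base point from $1$ to $m$. Along the $j$-th distinguished path, exactly two sheets $p_j,q_j$ come together, namely at $a_j$. Order them so that \eqref{eq:basic} reads $2J_j'=\varphi(p_j)-\varphi(q_j)$, and put $\alpha_j=\varepsilon_{p_j}-\varepsilon_{q_j}$.

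The $i$-th generator of the monodromy transposes $p_i$ and $q_i$ and fixes the other sheets. It therefore sends $J_j'$ to $J_j'-(\alpha_j\cdot\alpha_i)J_i'$. By \eqref{eq:local}, it also sends $J'_j$ to $J_j'-C_{ij}J_i'$. Hence $C_{ij}=\alpha_i\cdot\alpha_j$.
\end{proof}

\subsection{Curves from finite orbits}\label{subsec:construction}

Let $v$ be tame, and assume that $V_0$ consists of constants. Let $\Omega\subset\Vb$ be a finite set which is the union of the $\Gamma$-orbits of vectors $\omega_1,\ldots,\omega_N$ with
\begin{equation}\label{eq:omega}
 (\omega_i|J_i)=2 .
\end{equation}
The monodromy action on $\Omega$ defines a compact branched covering $x:\Sigma\to\PP^1$. A generic point $p\in\Sigma$ determines a period $J_p$ near $x(p)$, up to an element of $V_0$.

Let $a_i$ be the point reached from the sheet $\omega_i$ along the $i$-th distinguished path. It is a simple ramification point. By \eqref{eq:local} and \eqref{eq:omega}, for a suitable sign of $s_i$,
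\begin{equation}\label{eq:Jp}
 J_p=J_i(s_i)+(\text{holomorphic function of }x)\qquad\text{near }a_i .
\end{equation}
Following the formulas of \cite[Section~3.7]{XZ}, we put
\begin{equation}\label{eq:B}
 dy=\eta(e,J_p)\,dx,\qquad
 B(p,q)=\bigl(c(p,q)+\mathcal K(J_p,J_q)\bigr)\frac{dx_1\,dx_2}{(x_1-x_2)^2},
\end{equation}
where $x_1=x(p)$ and $x_2=x(q)$. Here $c(p,q)=1-\frac14(J_p|J_p)$ if $p$ and $q$ lie on the same component, and $c(p,q)=0$ otherwise.

\begin{proposition}\label{prop:construction}
These data form a generalized compact spectral curve that realizes $v$. If $d\ne-1$, then $dy$ is meromorphic on $\Sigma$. Where $x_1$ and $x_2$ are finite, $B$ has poles only along $x_1=x_2$. At a generic point of this divisor,
\begin{equation}\label{eq:bires}
 B=\bigl(c(p,q)+\tfrac14(J_p|J_q)\bigr)\frac{dx_1\,dx_2}{(x_1-x_2)^2}+\text{holomorphic}.
\end{equation}
\end{proposition}

\begin{proof}
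A constant period $J_0\in V_0$ satisfies $\theta J_0=\frac12J_0$. For $J\in V$ it follows that
\[
 \mathcal K(J_0,J)=\eta\bigl(J_0,(x_2-A)J(x_2)\bigr)=\tfrac14(J_0|J)=0 .
\]
So $B$ is single-valued, although $J_p$ need not be. Similarly, $\eta(e,J_0)=0$ if $d\ne-1$, since $\theta$ is skew-adjoint, and then $dy$ is single-valued. Periods have moderate growth, so these differentials are meromorphic.

By \eqref{eq:local}, the form $J_p\,dx$ is holomorphic at every point with finite $x$. This locates the poles of $B$, and \eqref{eq:bires} follows from \eqref{eq:Kdiag}. Near $(a_i,a_i)$ the divisor $x_1=x_2$ has the two branches $t=\pm s$. On $t=s$ the coefficient in \eqref{eq:bires} is $1$. On $t=-s$ we have $J_q=J_p-2J_i$, and the coefficient is $1-\frac12(J_p|J_i)=0$. A meromorphic function without polar divisor is holomorphic. Thus $B$ has the form \eqref{eq:Bexp}.

By \cite[Propositions~3.2 and~3.3]{XZ}, the local data
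\[
 dY_i=\eta(e,J_i)\,dx,\qquad
 B^{\mathrm{loc}}_{ij}=\bigl(\tfrac12\delta_{ij}+\mathcal K(J_i,J_j)\bigr)\frac{dx_1\,dx_2}{(x_1-x_2)^2}
\]
satisfy \eqref{eq:Bexp}, \eqref{eq:DOSSB} and \eqref{eq:DOSSy}; see also \cite{Mi14}. By \eqref{eq:Jp}, the function $y-Y_i$ is even in $s_i$. For the same reason, the holomorphic function $(B-B^{\mathrm{loc}}_{ij})/ds\,dt$ is a sum of terms that are odd in $s$ or in $t$. Hence $y$ and $B$ satisfy \eqref{eq:DOSSB} and \eqref{eq:DOSSy} as well.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Propositions~\ref{prop:exact}, \ref{prop:spectrum} and~\ref{prop:gram} give the necessity of (i) and (ii), together with the statement about $x$.

Conversely, assume (i) and (ii). By \eqref{eq:V0}, the space $V_0$ consists of constants. Regard the $\alpha_i$ in \eqref{eq:typeA} as the edges of a graph on $\{1,\ldots,m\}$, and discard the isolated vertices. Since the Gram matrices agree, $\alpha_i\mapsto J_i$ identifies the complex span of the $\alpha_i$ with $\Vb$. The $i$-th reflection becomes the transposition of $p_i$ and $q_i$. For a vertex $p$ in a connected component $Q$ of the graph, put
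\[
 \varpi_p=2\varepsilon_p-\frac2{|Q|}\sum_{q\in Q}\varepsilon_q\in\Vb .
\]
The set $\Omega=\{\varpi_p\}$ satisfies \eqref{eq:omega} with $\omega_i=\varpi_{p_i}$, so Proposition~\ref{prop:construction} applies. The local monodromies at the $u_i$ are transpositions, and hence the $a_i$ are all the zeros of $dx$.

It remains to locate the poles of $B$. For $p,q\in Q$ we have $(\varpi_p|\varpi_q)=4\delta_{pq}-4/|Q|$ and $c=1/|Q|$. For different components both quantities vanish. So the coefficient in \eqref{eq:bires} is $1$ on the diagonal and $0$ on every other component of $x_1=x_2$.

Now let $p$ tend to a pole of $x$, with $q$ fixed and generic. By (i) and \eqref{eq:fuchs}, the period $J_p$ converges in each sector to a vector in the kernel of $\theta-\frac12$. Therefore
\[
 \mathcal K(J_p,J_q)=-x_1\,\eta\bigl((\theta-\tfrac12)J_p,J_q\bigr)+O(1)=o(x_1).
\]
Thus $B=o(1)\,dx_1/x_1$ in the first variable. Being meromorphic, it is holomorphic at the pole. The polar divisor of $B$ is therefore the diagonal, and we have a compact spectral curve.

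Finally we vary $v$. The matrices $\theta$ and $C$ are locally constant, and the second equation in \eqref{eq:second} transports the $J_p$. We obtain a holomorphic family of curves with constant monodromy and branch points $u_1,\ldots,u_N$. These are local coordinates both on $M$ and on the Hurwitz space. Since $\eta=\sum h_i^2du_i^2$ and $y^i_1=h_i$, formula \eqref{eq:hurwitz-metric} follows.
\end{proof}

The proof of Proposition~\ref{prop:gram} shows that $\Sigma$ is connected if and only if $C$ is indecomposable. In that case $x$ has degree $1+\operatorname{rank}C$, and by Theorem~\ref{thm:torelli} the triple $(\Sigma,x,B)$ just constructed is the only one.

\section{Differential equations for the \texorpdfstring{$R$}{R}-matrix}\label{sec:ode}

The arguments of Section~\ref{sec:torelli} use the fact that $B$ has no pole off the diagonal. We now derive a weaker condition which does not use it, and which is preserved under limits.

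\subsection{Algebraic relations}

For a scalar series $r(z)=1+r_1z+r_2z^2+\cdots$, put
\begin{equation}\label{eq:kappa}
 \kappa[r]=\frac{\partial}{\partial x}\sum_{k\ge0}\frac{(-1)^kr_k}{(2k-1)!!}\,s^{2k-1},
 \qquad \frac{\partial}{\partial x}=\frac1s\frac{\partial}{\partial s}.
\end{equation}
Thus $\kappa[R^j{}_j]=\eta(f_j,J_j')$. Let $\mathcal Z_D$ be the set of series $r$ such that $\kappa=\kappa[r]$ satisfies
\begin{equation}\label{eq:ode}
 P(\kappa,\kappa',\kappa'')=0
\end{equation}
for some nonzero polynomial $P$ of degree at most $D$ with constant coefficients. This is a linear dependence among finitely many Laurent series, and is expressed by the vanishing of minors. So $\mathcal Z_D$ is defined by polynomial equations in the $r_k$. In particular, it is closed under coefficientwise limits.

\begin{proposition}\label{prop:ode}
The diagonal entries of the $R$-matrix of a generalized compact spectral curve lie in $\mathcal Z_D$ for some $D$. For a compact spectral curve one can take $D=300N^2$.
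\end{proposition}

\begin{proof}
Work on the component $\Sigma_j$ containing $a_j$. Put $\psi_0=\varphi^j$ and $\psi_{k+1}=d\psi_k/dx$. The three meromorphic functions
\[
 \tfrac12\bigl(\psi_k(p)-\psi_k(q)\bigr),\qquad k=0,1,2,
\]
on the projective surface $\Sigma_j\times\Sigma_j$ are algebraically dependent. By \eqref{eq:basic}, they restrict to $\kappa,\kappa',\kappa''$ on the germ of curve $q=\sigma_jp$. This gives \eqref{eq:ode}.

For a compact spectral curve, $\psi_0,\psi_1,\psi_2$ have poles only at the $a_i$, of order at most $7$. The monomials of degree at most $D$ in the three functions therefore lie in a space of dimension at most $(7ND+1)^2$. For $D=300N^2$, their number is $\binom{D+3}3>50N^2(D+1)^2$, which is larger.
\end{proof}

\subsection{Restrictions on the monodromy}

Let $v$ be a tame semisimple point of a conformal Frobenius manifold. The solutions of \eqref{eq:ode} depend on at most two parameters, and translation in $x$ uses one of them. This leaves at most one parameter for the monodromy.

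\begin{lemma}\label{lem:orbit}
If $R^j{}_j\in\mathcal Z_D$, then the Zariski closure of $\Gamma J_j$ in $\Vb$ has dimension at most one.
\end{lemma}

\begin{proof}
Let $\pi:V\to\Vb$ be the projection, and let $\Vb_1$ be the irreducible factor containing $J_j$. For $J\in V$ put $\kappa_J=\eta(f_j,J')$. The orbit $\Gamma J_j$ spans $\Vb_1$, on which the pairing is nondegenerate. Hence \eqref{eq:local} gives
\begin{equation}\label{eq:detect}
 0\ne\pi(J)\in\Vb_1\quad\Longrightarrow\quad\text{some branch of $\kappa_J$ is unbounded at $u_j$.}
\end{equation}

Let $Z\subset V$ be the Zariski closure of the monodromy orbit of $J_j$. By analytic continuation, $\kappa_J$ satisfies \eqref{eq:ode} for every $J$ in the orbit, and hence for every $J\in Z$. Moreover, $\pi(J)\in\Vb_1$ and $(J|J)=2$ on $Z$.

Suppose that the lemma fails. Then $Z$ has a smooth connected open subset $Z_0$, of some dimension $k$, on which $\pi$ has constant rank at least two. Let $U$ be a small disk around the base point, and consider the functions $F_l(J,x)=\partial_x^l\kappa_J(x)$ on $Z_0\times U$. Equation \eqref{eq:ode} implies $dF_0\wedge dF_1\wedge dF_2=0$. Let $b\le2$ be minimal such that $dF_0\wedge\cdots\wedge dF_b$ vanishes identically. On some open set, $F_0,\ldots,F_{b-1}$ have independent differentials and $F_b$ is a function of them. Differentiation in $x$ shows that every $F_l$ is a function of them. So all the $F_l$ are constant on a connected submanifold $Y$ of dimension at least $k-1$.

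For two points $(J,x)$ and $(\tilde J,\tilde x)$ of $Y$, the germs $\kappa_J(x+\cdot)$ and $\kappa_{\tilde J}(\tilde x+\cdot)$ coincide. By \eqref{eq:detect}, the number $u_j+\tilde x-x$ must be a canonical value. Since $Y$ is connected, $x$ is constant on $Y$. Then $\kappa_{J-\tilde J}=0$, and \eqref{eq:detect} gives $\pi(J)=\pi(\tilde J)$. So $Y$ embeds in a fibre of $\pi|_{Z_0}$. Such a fibre has dimension at most $k-2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:factors}
If all diagonal entries of $R$ lie in $\mathcal Z_D$, then every irreducible factor of $\Gamma$ is finite or has rank two. Consequently, every isometry of $\Vb$ that preserves $\Delta$ is a semisimple linear map.
\end{proposition}

\begin{proof}
Let $\Vb_1$ be an irreducible factor, and let $G$ be the identity component of the Zariski closure of $\Gamma$ in $O(\Vb_1)$. By irreducibility, $G$ is reductive. A connected semisimple group has no one-dimensional orbit in a vector space: such an orbit would be $\CC$ or $\CC^*$, whose automorphism groups are solvable. By Lemma~\ref{lem:orbit}, the derived group of $G$ therefore fixes the vectors $J_j$ that span $\Vb_1$. Thus $G$ is a torus.

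If $G$ is trivial, the factor is finite. Otherwise $\Gamma$ permutes the weight spaces of $G$ transitively. In particular, the weight zero does not occur, and the weights come in pairs $\pm\chi$ because $G$ is orthogonal. Suppose that a reflection $\rho$ sends the weight $\chi$ to $\chi'\neq\chi$. Then $\rho-1$ is injective on the weight space of $\chi$, which is therefore a line. The image of $\rho-1$ is a line with nonzero components exactly in the weights $\chi$ and $\chi'$, so $\rho$ moves no other weight. Since $\rho$ also moves $-\chi$, we get $\chi'=-\chi$. By transitivity there are only two weights, and $\dim\Vb_1=2$.

An isometry preserving $\Delta$ normalizes $\Gamma$ and permutes the irreducible factors. Some power of it acts trivially on the finite factors, and through $SO(2,\CC)\cong\CC^*$ on each of the others. It is therefore semisimple.
\end{proof}

\subsection{Generalized compact spectral curves}

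\begin{proof}[Proof of Theorem~\ref{thm:generalized}]
In both cases of (a), Proposition~\ref{prop:ode} and the closedness of $\mathcal Z_D$ show that the diagonal entries of $R$ lie in some $\mathcal Z_D$. Proposition~\ref{prop:factors} then gives the conclusion.

For (b), the space $V_0$ consists of constants by \eqref{eq:V0}. A finite subgroup of $O(\Vb)$ preserves a real form on which the pairing is positive definite. So $\Gamma$ is a real reflection group with root system $\Delta$, all roots having square $2$. Choose $\omega\in\Vb$ with $(\omega|\beta)=2$ for every simple root $\beta$. Each $J_i$ is conjugate to a simple root, so the orbit $\Omega=\Gamma\omega$ contains vectors $\omega_i$ satisfying \eqref{eq:omega}. Proposition~\ref{prop:construction} gives the curve. It is connected because $\Omega$ is a single orbit.
\end{proof}

\section{Projective varieties, singularities and toric varieties}\label{sec:applications}

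We apply the preceding results to three classes of geometric theories. The first two are conformal. For the third we use the relations of Proposition~\ref{prop:ode} at the large radius limit.

\subsection{Smooth projective varieties}

Let $X$ be a connected smooth projective variety of dimension $n$. Assume that the big quantum product on $H^{\mathrm{ev}}(X,\CC)$ converges on a connected neighbourhood $M_0$ of the large radius limit. We take $M_0$ to be invariant under the translations by $2\pi\ii L$, $L\in H^2(X,\ZZ)$, which preserve the Frobenius structure. Let $M$ be any connected Frobenius manifold containing $M_0$ as an open subset. The operator $\theta$ acts on $H^{2p}$ by $\frac n2-p$. By \cite[Proposition~2.4]{Ir}, the solutions of \eqref{eq:first} on $M_0$ are
\begin{equation}\label{eq:fundamental}
 Y_a=\mathcal L(t,z)\,z^\theta z^{-c_1(X)}a,\qquad a\in H^{\mathrm{ev}}(X,\CC),
\end{equation}
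where $\mathcal L$ is invertible and single-valued in $z$, and $\mathcal L(t+2\pi\ii L,z)=\mathcal L(t,z)e^{2\pi\ii L/z}$.

\begin{theorem}\label{thm:projective}
Let $n\ge2$. No semisimple point of $M$ is realized by a compact spectral curve. No tame semisimple point is realized by a generalized compact spectral curve, and the $R$-matrix at such a point is not a limit of $R$-matrices of compact spectral curves.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:spectrum}, since $d=n$. For the others, by Propositions~\ref{prop:ode} and~\ref{prop:factors}, it suffices to find an isometry of $\Vb$ that preserves $\Delta$ and is not semisimple.

If the tame locus is nonempty, it is the complement of a proper analytic subset, and hence is connected. Parallel transport in it preserves the pairing and carries local monodromies to local monodromies. It therefore preserves $\Delta$, and we may assume $v\in M_0$. For $L\in H^2(X,\ZZ)$, transport along a tame path in $M_0$ from $v$ to $v+2\pi\ii L$, with $x$ fixed and large, gives an isometry $T_L$ of $\Vb$ preserving $\Delta$.

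Consider the contour that comes from infinity in the direction $e^{\ii\vartheta}$, runs once counterclockwise around a large circle, and returns. For $J\in V$, let $\mathcal H(J)$ be the integral of $e^{x/z}J\,dx$ along it. Integration by parts shows that $z^{-1/2}\mathcal H(J)$ solves both equations \eqref{eq:first} when $J$ solves both equations \eqref{eq:second}. Also, $\mathcal H$ vanishes on the polynomial periods. By \eqref{eq:fundamental}, we obtain a linear map
\[
 \mathcal H:\Vb\longrightarrow H^{\mathrm{ev}}(X,\CC),\qquad
 \mathcal H\circ T_L=e^{2\pi\ii L}\circ\mathcal H .
\]

When $\arg z$ increases by $2\pi$, the tail of the ray defining $I_j$ makes one full turn, and $I_j$ changes by $\mathcal H(J_j)$. The $I_j$ form a basis of solutions of \eqref{eq:I}. By \eqref{eq:fundamental}, the monodromy of \eqref{eq:I} is $(-1)^{n+1}e^{-2\pi\ii c_1(X)}$. Hence
\[
 \operatorname{im}\mathcal H=\operatorname{im}\bigl((-1)^{n+1}e^{-2\pi\ii c_1(X)}-1\bigr),
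\]
and for either parity of $n$ this space contains $c_1(X)$.

Suppose that every $T_L$ is semisimple. The unipotent operator $e^{2\pi\ii L}$ is then the identity on $\operatorname{im}\mathcal H$, so $L\cup c_1(X)=0$ for all $L$. As $n\ge2$, Poincar\'e duality and the hard Lefschetz theorem give $c_1(X)=0$ in $H^2(X,\CC)$. The dimension axiom then gives $H^{2p}\circ H^{2q}\subset H^{\ge2p+2q}$ at every point of $M_0$. So $H^{>0}$ is a nonzero nilpotent ideal, which contradicts semisimplicity.
\end{proof}

In particular, the open spectral curves of $\PP^n$, $n\ge2$, constructed in \cite{XZ} cannot be replaced by compact ones. The proof does not use Dubrovin's conjecture on Stokes matrices.

\subsection{Isolated hypersurface singularities}

Consider the Frobenius structure defined by a primitive form on the semiuniversal unfolding of an isolated hypersurface singularity \cite{He}. The $J_i$ are the periods of a distinguished basis of vanishing cycles \cite{Mi14}. Thus $C$ is the intersection matrix of a stabilization with an odd number of variables, with the sign chosen so that $C_{ii}=2$.

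We use the following classical facts \cite{AGV,Dur}. The matrix $C$ is integral and indecomposable. It is positive definite exactly for the simple singularities, and then it defines the root lattice of the same name. It is degenerate and positive semidefinite exactly for the simple elliptic singularities, and then the lattice modulo its radical is $E_6$, $E_7$ or $E_8$. In both cases $\theta$ is diagonalizable with spectrum in $[-\frac12,\frac12]$.

\begin{corollary}\label{cor:singularities}
A tame semisimple point of the unfolding is realized by a compact spectral curve if and only if the singularity is $A_N$. It is realized by a generalized compact spectral curve if and only if the singularity is simple or simple elliptic.
\end{corollary}

\begin{proof}
If $C$ is indecomposable and of type $A$, the $\alpha_i$ generate a root lattice of type $A$. The first statement therefore follows from Theorem~\ref{thm:classification}.

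For simple and simple elliptic singularities, $\Gamma$ is a finite Weyl group and Theorem~\ref{thm:generalized}(b) applies. For any other singularity $C$ is indefinite, so the irreducible group $\Gamma$ is infinite. Such a singularity deforms to $A_3$, so $\Gamma$ has rank at least three. Theorem~\ref{thm:generalized}(a) excludes it.
\end{proof}

\subsection{Toric varieties}

Let $X$ be a smooth semi-projective toric variety of dimension $n$. Let $\mathbb T$ be the big torus or, if $X$ is Calabi--Yau, the subtorus preserving the volume form. The tangent weights $w=(w_1,\ldots,w_n)$ at a chosen fixed point identify the Lie algebra $\mathfrak t$ of $\mathbb T$ with $\CC^n$ or with the hyperplane $\sum w_a=0$.

The equivariant quantum product converges for small K\"ahler parameters $q$ \cite{CCIT}. It is semisimple on a small connected neighbourhood $\mathcal U$ of a point $(0,w^0)$ with $w^0\in\mathfrak t$ generic, and the coefficients of the $R$-matrix are holomorphic on $\mathcal U$. At $q=0$ the $R$-matrix is diagonal. Its entry at the chosen fixed point is
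\begin{equation}\label{eq:hodge}
 r_w(z)=\exp\Bigl(-\sum_{k\ge1}\frac{\mathsf B_{2k}}{2k(2k-1)}\sum_{a=1}^n\Bigl(\frac z{w_a}\Bigr)^{2k-1}\Bigr),
\end{equation}
where $\mathsf B_{2k}$ are the Bernoulli numbers \cite{Gi,Zo}. The sign convention for the weights plays no role below.

We first treat the function that will appear as an infinitesimal deformation of \eqref{eq:hodge}. With $x=s^2/2$, put
\begin{equation}\label{eq:Psi}
 \Psi=\sum_{k\ge1}\frac{\mathsf B_{2k}}{2k}\frac{s^{4k-1}}{(4k-1)!!}
 =\int_0^x\Bigl(\frac12\coth\frac\xi2-\frac1\xi\Bigr)\frac{d\xi}{\sqrt{2(x-\xi)}}.
\end{equation}

\begin{lemma}\label{lem:Psi}
There is no nonzero polynomial $Q$ with $Q(s^{-1},\Psi'',\Psi''',\Psi'''')=0$.
\end{lemma}

\begin{proof}
Put $\xi_k=2\pi\ii k$ and $t_k=\sqrt{2(x-\xi_k)}$. The function in parentheses in \eqref{eq:Psi} has simple poles of residue one at the $\xi_k$, $k\ne0$, and no other singularity. Hence, in the disk $|x|<8\pi$,
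\[
 \Psi=s\,\Psi_0(x)+\sum_{0<|k|\le3}\frac1{t_k}\log\frac{t_k+s}{t_k-s},
\]
with $\Psi_0$ holomorphic.

Take a base point near $0$. Let $\rho_0$ be the monodromy along a small circle around $0$, and let $\rho_k$, $k=1,2,3$, be the monodromy along a simple loop around $\xi_k$. Near $\xi_k$, the $k$-th logarithm is an odd multiple of $\pi\ii$ plus an odd holomorphic function of $t_k$. There are therefore nonzero constant multiples $E_k$ of $1/t_k$ such that
\[
 \rho_0\Psi=-\Psi,\qquad \rho_k\Psi=\Psi-2E_k,\qquad
 \rho_kE_k=-E_k,\qquad \rho_lE_k=E_k\quad(l\ne k).
\]
Thus $(\rho_0\rho_k)^2$ sends $\Psi$ to $\Psi+4E_k$ and fixes $s,E_1,E_2,E_3$.

A relation $Q=0$ for $\Psi$ would therefore hold for $\Psi+\sum c_kE_k$ with any $c\in(4\ZZ)^3$, and hence with any $c\in\CC^3$. The functions $E_1'',E_2'',E_3''$ are linearly independent, so their Wronskian is nonzero at a generic point. At such a point $Q(s^{-1},\cdot,\cdot,\cdot)$ vanishes identically. Hence $Q=0$.
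\end{proof}

\begin{theorem}\label{thm:toric}
Suppose that $\mathbb T$ is the big torus and $n\ge2$, or that $\mathbb T$ is the Calabi--Yau torus and $n\ge4$. The points of $\mathcal U$ realized by a compact spectral curve lie in a proper analytic subset. Those realized by a generalized compact spectral curve lie in a countable union of proper analytic subsets.
\end{theorem}

\begin{proof}
For each $D$, the condition that the chosen diagonal entry of $R$ lies in $\mathcal Z_D$ defines an analytic subset of $\mathcal U$. By Proposition~\ref{prop:ode}, it suffices to show that this subset is proper.

Suppose that it is all of $\mathcal U$. Setting $q=0$, we get $r_w\in\mathcal Z_D$ for all $w\in\mathfrak t$ near $w^0$. The equations of $\mathcal Z_D$ are rational in $w$, so the same holds for all $w\in\mathfrak t$ with nonzero entries. Fix any nonzero $w_1,w_2$ and let $w_3,\ldots,w_n\to\infty$. This is possible on the hyperplane $\sum w_a=0$ when $n\ge4$. Since $\mathcal Z_D$ is closed, it contains $r_{(w_1,w_2)}$.

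Now take $1/w_1=1+\epsilon$ and $1/w_2=-1$. By \eqref{eq:kappa}, \eqref{eq:hodge} and \eqref{eq:Psi},
\[
 \kappa[r_{(w_1,w_2)}]=-s^{-3}+\epsilon\,\kappa_\epsilon,
\]
where $\kappa_\epsilon\to\Psi''$ coefficientwise as $\epsilon\to0$. For $\epsilon\ne0$, substitution in \eqref{eq:ode} gives a nonzero polynomial $Q_\epsilon$ of degree at most $7D$ with
\[
 Q_\epsilon(s^{-1},\kappa_\epsilon,\kappa_\epsilon',\kappa_\epsilon'')=0 .
\]
Normalize $Q_\epsilon$ to have norm one, and pass to a convergent subsequence as $\epsilon\to0$. The limit contradicts Lemma~\ref{lem:Psi}.
\end{proof}

The argument stops exactly at the remodeling theorem. When $w_1+w_2+w_3=0$, the third weight cannot tend to infinity while the other two stay fixed.

\section{Conclusions and outlook}

For conformal theories, topological recursion on compact curves with simple ramification covers the Hurwitz Frobenius manifolds and nothing else. Membership in this class can be read off from the grading operator and the Stokes matrix, and it forces the charge to lie in $[-1,1]$. Additional poles in the bidifferential bring in the other finite reflection groups, but no projective variety beyond the point and the line. A spectral curve for a higher-dimensional projective target must therefore be transcendental, as the curves of \cite{XZ} are.

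Three questions remain open. First, Theorem~\ref{thm:generalized} does not decide the existence of generalized curves when $\Gamma$ has an infinite factor of rank two, or when $\Gamma$ is finite and $\theta$ has an eigenvalue in $\{\frac32,\frac52,\ldots\}$. Secondly, Theorem~\ref{thm:toric} concerns generic parameters. Some restriction is needed, because \eqref{eq:hodge} is trivial when the weights cancel in pairs, and we have not determined the exceptional set. Thirdly, for non-conformal theories we have uniqueness and necessary algebraic relations, but no criterion for existence. Finding a complete set of equations for the $R$-matrices of compact curves would be an analogue of the Schottky problem.

\begin{thebibliography}{99}

\bibitem{ABO} J.~E. Andersen, G.~Borot and N.~Orantin, \emph{Modular functors, cohomological field theories and topological recursion}, Proc. Sympos. Pure Math. \textbf{100} (2018); arXiv:1509.01387.

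\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem{BJL} W.~Balser, W.~B. Jurkat and D.~A. Lutz, \emph{On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I}, SIAM J. Math. Anal. \textbf{12} (1981).

\bibitem{BKMP} V.~Bouchard, A.~Klemm, M.~Mari\~no and S.~Pasquetti, \emph{Remodeling the B-model}, Comm. Math. Phys. \textbf{287} (2009).

\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H. Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. \textbf{114} (2020).

\bibitem{Du96} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. \textbf{1620}, Springer, 1996.

\bibitem{Du99} B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in: The Painlev\'e property, Springer, 1999.

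\bibitem{DNOPS18} P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov and S.~Shadrin, \emph{Primary invariants of Hurwitz Frobenius manifolds}, Proc. Sympos. Pure Math. \textbf{100} (2018).

\bibitem{DNOPS19} P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov and S.~Shadrin, \emph{Dubrovin's superpotential as a global spectral curve}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin and L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. \textbf{328} (2014).

\bibitem{Dur} A.~H. Durfee, \emph{Fifteen characterizations of rational double points and simple critical points}, Enseign. Math. \textbf{25} (1979).

\bibitem{Ey} B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. \textbf{8} (2014).

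\bibitem{EO07} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007).

\bibitem{EO15} B.~Eynard and N.~Orantin, \emph{Computation of open Gromov--Witten invariants for toric Calabi--Yau 3-folds by topological recursion, a proof of the BKMP conjecture}, Comm. Math. Phys. \textbf{337} (2015).

\bibitem{FLZ17} B.~Fang, C.-C.~M. Liu and Z.~Zong, \emph{The Eynard--Orantin recursion and equivariant mirror symmetry for the projective line}, Geom. Topol. \textbf{21} (2017).

\bibitem{FLZ20} B.~Fang, C.-C.~M. Liu and Z.~Zong, \emph{On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{Gi} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem{He} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.

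\bibitem{Ir} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009).

\bibitem{Mi14} T.~Milanov, \emph{The Eynard--Orantin recursion for the total ancestor potential}, Duke Math. J. \textbf{163} (2014).

\bibitem{Mi15} T.~Milanov, \emph{The Eynard--Orantin recursion for simple singularities}, Commun. Number Theory Phys. \textbf{9} (2015).

\bibitem{Mi17} T.~Milanov, \emph{Primitive forms and Frobenius structures on the Hurwitz spaces}, arXiv:1701.00393.

\bibitem{NS} P.~Norbury and N.~Scott, \emph{Gromov--Witten invariants of $\PP^1$ and Eynard--Orantin invariants}, Geom. Topol. \textbf{18} (2014).

\bibitem{Sh} V.~Shramchenko, \emph{Deformations of Frobenius structures on Hurwitz spaces}, Int. Math. Res. Not. (2005).

\bibitem{Te} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

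\bibitem{XZ} D.~Xiong and J.~Zhou, \emph{Spectral curves for semisimple conformal Frobenius manifolds}, arXiv:2610.24985.

\bibitem{Zi} S.~L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics, I}, Funct. Anal. Appl. \textbf{16} (1982).

\bibitem{Zo} Z.~Zong, \emph{Equivariant Gromov--Witten theory of GKM orbifolds}, arXiv:1604.07270.

\end{thebibliography}

\end{document}
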